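# Gromov–Hausdorff and interleaving distances are NP-hard to approximate within polynomial factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $\varepsilon>0$, the following distances are NP-hard to approximate within a factor $n^{1/3-\varepsilon}$: the Gromov–Hausdorff distance, even between ultrametric spaces or metric trees, and the interleaving distances of merge trees, Reeb graphs, multiscale mappers and two-parameter persistence modules. NP-hardness was previously known only for factors below 3. We show that both kinds of distance encode the smallest $\ell_\infty$-norm of an integer solution of a linear system. All reductions are deterministic and are given in full, starting from 3SAT.

## 1. Introduction

Dey, Mémoli and Wang [DMW] introduced the multiscale mapper to obtain a summary of a map that is both stable and computable. Its stability is expressed by an interleaving distance. The same is true for merge trees [MBW], Reeb graphs [dSMP] and multiparameter persistence modules [Les]. For metric spaces and dendrograms, this role is played by the Gromov–Hausdorff distance $d_{GH}$.

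In practice these distances are replaced by computable lower bounds, such as the bottleneck distance between persistence diagrams. Such bounds can vanish on very different objects. Is this loss avoidable? That is, can the distances themselves be approximated in polynomial time within a constant, or even a polylogarithmic, factor? We show that they cannot unless P = NP.

### Previous results

- Approximating $d_{GH}$ within a factor less than 3 is NP-hard. This is due to Agarwal, Fox, Nath, Sidiropoulos and Wang [AFNSW] for metric trees, and to Schmiedl [Sch] for finite spaces, including ultrametric spaces (see [MSW]). The bound of [AFNSW] also holds for the interleaving distance of merge trees.
- For metric trees and merge trees, [AFNSW] give an $O(n)$-approximation, and an $O(\sqrt n)$-approximation when edges have unit length.
- For two-parameter persistence modules over a finite field, Bjerkevik, Botnan and Kerber [BBK] proved NP-hardness for factors less than 3.
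- For general metric spaces, and for Reeb graphs with cycles, any approximation is as hard as graph isomorphism [AFNSW, BB]. This gives no NP-hardness. It also says nothing about trees or modules, whose isomorphism problems are in P.

Recent work gives additive inapproximability for $d_{GH}$ on unweighted graphs [BGP] and a constant-factor approximation for planar point sets [Maj]. To our knowledge, NP-hardness was not known for any factor greater than 3 for any of the problems below.

### New results

We call a distance *NP-hard to approximate within $\gamma(n)$* if a deterministic polynomial-time map sends each 3CNF formula to a number $w>0$ and a pair of objects of size $n$ with the following property. Their distance is at most $w$ if the formula is satisfiable, and greater than $\gamma(n)w$ otherwise.

**Theorem 1.** *For every $\varepsilon>0$, each of the following is NP-hard to approximate within $n^{1/3-\varepsilon}$.*

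1. *The Gromov–Hausdorff distance between ultrametric spaces with $n$ points, or between metric trees with $n$ vertices.*
2. *The interleaving distance between merge trees with $n$ vertices.*
3. *The interleaving, functional distortion and universal distances between Reeb graphs with $n$ vertices.*
4. *The interleaving distance of [DMW] between multiscale mappers whose complexes have at most $n$ vertices.*
5. *The interleaving distance between two-parameter persistence modules over any fixed finite field, presented by $n$ generators and relations.*

*For trees with unit edge lengths, $d_{GH}$ is NP-hard to approximate within $n^{1/4-\varepsilon}$.*

Assume P ≠ NP. The best polynomial-time approximation ratio for metric trees, merge trees and two-parameter modules is then $n^{\Theta(1)}$. The upper bounds come from [AFNSW] and Proposition 6 below.

The theorem also limits every possible invariant. For merge trees, and for modules over prime fields, every stable pseudometric is bounded above by the interleaving distance [BBF, Les]. Hence **every stable, polynomial-time computable pseudometric on these objects underestimates the interleaving distance by a factor $n^{1/3-\varepsilon}$ on some arbitrarily large inputs.**

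Theorem 1 comes from two exact reductions. An *$(r,\rho)$-system* is a pair $(A,b)$, where $b\in\{0,1\}^r$ and $A$ is a nonempty $0/1$ matrix with $r$ rows, no zero column, and at most $\rho$ ones in each row. Put
$$\operatorname{opt}(A,b)=\min\{\|x\|_\infty : x \text{ integral},\ Ax=b\},$$
with value $\infty$ if there is no solution.

The *distortion* of a relation $\mathcal R$ between metric spaces $X$ and $Y$ is
$$\sup\{|d_X(x,x')-d_Y(y,y')| : (x,y),(x',y')\in\mathcal R\}.$$
Then $d_{GH}$ is half the infimal distortion of a correspondence, that is, of a relation that projects onto both spaces. For finite spaces of equal size, let $\Delta(X,Y)$ be the least distortion of a bijection. We write $d_I$ for interleaving distances.

**Theorem 2.** *Given an $(r,\rho)$-system $(A,b)$ and an integer $L\ge1$, one can construct the following in time polynomial in $r,\rho,L$.*

*(a) Ultrametric spaces $X,Y$, each with $N=O(r\rho L\log(2r\rho))$ points, such that*
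$$\min\{\Delta(X,Y),L\}=\min\{\operatorname{opt}(A,b),L\}.$$
*Their nonzero distances are integers that are at least $L$, and both have the same diameter $H=O(L\log(2r\rho))$.*

*(b) Two-parameter persistence modules $M,M'$ with $O(r\rho^2L)$ generators and relations, such that*
$$\min\{d_I(M,M'),L/3\}=\min\{\operatorname{opt}(A,b),L/3\}.$$

In both constructions, a variable $x_j$ is represented by a long chain of slowly changing pieces. Sliding the chain by $x_j$ steps costs $|x_j|$ and releases $x_j$ copies of the $j$-th column of $A$ at one end. Conversely, any matching of cost well below the length of the chain has an integer flux along each chain, and these fluxes solve $Ax=b$.

**Credit.** Regrouping shallow clusters is the mechanism behind the factor 3 in [AFNSW]. Lattice problems were used for a different question in metric geometry by Brady, Guth and Manin [BGM]. The flux in Section 5 is a version of the index of a banded operator; compare [GNVW]. Our source of hardness is a theorem of Song [Song], stated next.

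## 2. Hard integer systems

The *weight* of a vector is its number of nonzero entries.

**Theorem 3 (Song [Song]; see also Gao [Gao]).** *For every $\eta>0$, a deterministic polynomial-time map sends a 3CNF formula $\Phi$ to a linear system $Qz=s$ over $\mathbb F_2$ in $m\ge|\Phi|$ unknowns, such that:*

- *if $\Phi$ is satisfiable, some solution has weight at most $m^\eta$;*
- *otherwise, every solution has weight at least $m^{1-\eta}$.*

Since this result is recent, the Appendix contains a proof. We convert it into a sparse $\ell_\infty$ problem using two standard devices: the product construction of [ABSS], and Hadamard matrices, as in [ABSS, Din]. Throughout, formulas are padded so that they are sufficiently large.

**Proposition 4.** *For every $\eta>0$, a deterministic polynomial-time map sends $\Phi$ to an integer $R$, with $|\Phi|\le R\le|\Phi|^{O(1)}$, and an $(r,\rho)$-system with $r\le R^{1+\eta}$ and $\rho\le R^\eta$, such that:*

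- *if $\Phi$ is satisfiable, then $\operatorname{opt}\le R^\eta$;*
- *otherwise, $\operatorname{opt}\ge R^{1/2-\eta}$.*

*Proof.* Take $Qz=s$ from Theorem 3. Discard dependent equations, so that at most $m+1$ remain, and regard the entries as the integers 0 and 1. Fix an integer $t\ge2/\eta$ and put $R=m^t$.

Introduce an integer unknown $z_\alpha$ for each word $\alpha$ of length at most $t$ over $\{1,\dots,m\}$. With further integer unknowns $y_{\alpha,i}$, impose
$$z_\emptyset=1,\qquad \sum_j Q_{ij}z_{\alpha j}-s_iz_\alpha-2y_{\alpha,i}=0\quad\text{for all } i \text{ and all }|\alpha|<t.$$

Let $k=\lceil\log_2R\rceil$. Let $v^0\in\mathbb Z^{2^k}$ be the vector $(z_\alpha)_{|\alpha|=t}$, padded with zeros. Introduce unknown vectors $v^1,\dots,v^k$. For each pair of indices $a<a'$ differing only in bit $l$, impose
$$v^l_a=v^{l-1}_a+v^{l-1}_{a'},\qquad v^l_{a'}=v^{l-1}_a-v^{l-1}_{a'}.$$

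Suppose $\Phi$ is satisfiable, and let $z^*\in\{0,1\}^m$ be a solution of weight at most $m^\eta$. Set $z_\alpha=\prod_l z^*_{\alpha_l}$. The resulting $y_{\alpha,i}$ are integers of absolute value at most $m^\eta$. The vector $v^0$ has at most $R^\eta$ ones, and each entry of each $v^l$ is a signed sum of distinct entries of $v^0$. So every unknown has absolute value at most $R^\eta$.

Suppose $\Phi$ is unsatisfiable, and take any integer solution. If $z_\alpha$ is odd and $|\alpha|<t$, then $(z_{\alpha j})_j$ solves $Qz=s$ modulo 2, so it has at least $m^{1-\eta}$ odd entries. By induction, $v^0$ has at least $R^{1-\eta}$ odd entries. Each step from $v^{l-1}$ to $v^l$ doubles the squared Euclidean norm. Therefore
$$\|v^k\|_\infty^2\ge2^{-k}\|v^k\|_2^2=\|v^0\|_2^2\ge R^{1-\eta}.$$

There are $O(R\log R)$ equations. Each has at most $m+3$ terms of the form $\pm(\text{unknown})$, if we count $2y$ as two terms. To obtain a $0/1$ matrix, add for each unknown $x$ an unknown $\bar x$ and the equation $x+\bar x=0$. In the original equations, replace each term $+x$ by a fresh unknown $w$ subject to $w+\bar x=0$. Replace each term $-x$ by a fresh unknown $w$ subject to $w+x=0$.

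This preserves the optimum and gives $r=O(mR\log R)$ and $\rho=m+3$. Since $m\le R^{\eta/2}$, the size bounds follow. ∎

## 3. Ultrametric spaces: proof of Theorem 2(a)

Rows of $A$ are indexed by $i$ and columns by $j$. There are at most $r\rho$ columns. Put
$$d=1+\lceil\log_2(r\rho+1)\rceil,\qquad H=(d+3)L.$$

### Construction

**Atoms.** A *colour* is a vector $c\in\{0,1,\dots,L\}^d$. An *atom of colour $c$* is the set $\{0,\dots,d\}$ in which two points $a<a'$ have distance $a'L+c_{a'}$. The numbers $sL+c_s$ are nondecreasing in $s$. So an atom is an ultrametric space with nonzero distances in $[L,(d+1)L]$.

The sorted list of distances in an atom consists of $s$ copies of $sL+c_s$, for $s=1,\dots,d$. Sorting does not increase the $\ell_\infty$-distance between two lists. This gives the following fact.

> (∗) Every bijection between atoms of colours $c$ and $c'$ has distortion at least $\|c-c'\|_\infty$. The identity of $\{0,\dots,d\}$ attains this value.

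Call a colour *pure* if it lies in $\{0,L\}^d$. Distinct pure colours are at $\ell_\infty$-distance $L$. Choose distinct nonzero pure colours $p_i$ with first coordinate 0, one for each row. Choose distinct pure colours $\tau_j$ with first coordinate $L$, one for each column.

**Molecules.** For integers $-L\le t\le4L$, define $h(t)$ and $\theta(t)$ as follows.

| range of $t$ | $[-L,0]$ | $[0,L]$ | $[L,2L]$ | $[2L,3L]$ | $[3L,4L]$ |
|---|---|---|---|---|---|
| $h(t)$ | $0$ | $t$ | $L$ | $3L-t$ | $0$ |
| $\theta(t)$ | $0$ | $0$ | $(t-L)/L$ | $1$ | $1$ |

The *molecule* $\mu(j,t)$ is the disjoint union of

- one atom of colour $\tau_j$, called its *tag*, and
- one atom of colour $\theta(t)p_i$ for each $i$ with $A_{ij}=1$.

Points in different atoms of $\mu(j,t)$ are at distance $H-h(t)$. We call $j$ the *type* of the molecule and $h(t)$ its *depth*. A molecule has at least two atoms, so its diameter is $H-h(t)$.

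A molecule is *empty* if $\theta(t)=0$ and *full* if $\theta(t)=1$. Every molecule of depth less than $L$ is empty or full. Both the depth and the colours are 1-Lipschitz functions of $t$.

**The spaces.** Each of $X$ and $Y$ contains one copy of every molecule $\mu(j,t)$. In addition, for each $i$ with $b_i=1$, the space $X$ has a *spare* atom of colour $0$, and $Y$ has a spare atom of colour $p_i$. All distances not yet specified equal $H$.

Distances between different atoms are at least $(d+2)L$. So $X$ and $Y$ are ultrametric spaces, and they have the stated size and diameter. It remains to prove two claims.

### Claim 1: if $Ax=b$ and $\|x\|_\infty\le L$, then $\Delta(X,Y)\le\|x\|_\infty$

Whenever $t$ and $t+x_j$ both lie in $[-L,4L]$, map $\mu(j,t)\subset X$ to $\mu(j,t+x_j)\subset Y$, atom by atom. This changes the distances within the molecule by at most $|x_j|$.

Write $x_j^\pm=\max\{\pm x_j,0\}$. The unmatched molecules of type $j$ are

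- in $X$: $x_j^+$ full ones and $x_j^-$ empty ones;
- in $Y$: $x_j^-$ full ones and $x_j^+$ empty ones.

All of them have depth 0. Thus every unmatched atom, including every spare atom, is at distance $H$ from all points outside it.

Now count the unmatched atoms by colour. Colour $\tau_j$ occurs $|x_j|$ times on each side. Colour $p_i$ occurs $\sum_jA_{ij}x_j^+$ times in $X$ and $\sum_jA_{ij}x_j^-+b_i$ times in $Y$. These numbers agree because $Ax=b$. The counts for colour 0 agree because the totals do.

So we can match the remaining atoms isometrically. The resulting bijection has distortion at most $\|x\|_\infty$.

### Claim 2: if a bijection $\pi:X\to Y$ has distortion $\delta<L$, then $\operatorname{opt}(A,b)\le\delta$

Distances within atoms are at most $(d+1)L$, and distances between atoms are at least $(d+2)L$. Hence $\pi$ maps atoms onto atoms. By (∗), it changes colours by less than $L$. Tags have first coordinate $L$ and all other atoms have first coordinate 0. So $\pi$ maps each tag to a tag of the same colour.

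Let $\mu\subset X$ be a molecule of type $j$ and depth greater than $\delta$. Then $\pi(\mu)$ has diameter less than $H$, and it contains the tag of a molecule $\mu'\subset Y$ of type $j$. Every point outside $\mu'$ is at distance $H$ from that tag, so $\pi(\mu)\subseteq\mu'$. Molecules of the same type have the same number of points, so $\pi(\mu)=\mu'$. The same argument applies to $\pi^{-1}$.

Delete every pair of molecules $(\mu,\mu')$ such that $\pi(\mu)=\mu'$ and at least one of the two has depth greater than $\delta$. Then:

1. $\pi$ restricts to a bijection between the remaining atoms.
2. Every molecule of depth greater than $\delta$ has been deleted.
3. No molecule of depth 0 has been deleted, because the depths in a deleted pair differ by at most $\delta$.

By (2), all remaining molecules are empty or full. Hence all remaining atoms have pure colours, and $\pi$ preserves their colours exactly.

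Let $f_j^X$ and $f_j^Y$ be the numbers of remaining full molecules of type $j$ in $X$ and in $Y$. Counting the remaining atoms of colour $p_i$ gives
$$\sum_jA_{ij}f_j^X=\sum_jA_{ij}f_j^Y+b_i .$$
Thus $x_j=f_j^X-f_j^Y$ solves $Ax=b$.

Each type has $L+1$ full molecules of depth 0 and exactly one full molecule of each depth $1,\dots,L-1$. By (2) and (3), both $f_j^X$ and $f_j^Y$ lie in $[L+1,L+1+\delta]$. Hence $|x_j|\le\delta$.

The two claims prove Theorem 2(a). ∎

## 4. Trees, Reeb graphs and multiscale mappers

A *$\delta$-interleaving* of functors $S,T$ on $(\mathbb R,\le)$ consists of natural maps $\varphi_t:S_t\to T_{t+\delta}$ and $\psi_t:T_t\to S_{t+\delta}$ whose composites $\psi_{t+\delta}\varphi_t$ and $\varphi_{t+\delta}\psi_t$ are the structure maps. The interleaving distance is the infimum of such $\delta$. We use three versions.

- For merge trees, the functor sends $t$ to the set of points at height $t$ [MBW].
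- For a Reeb graph with function $f$, the functor sends an open interval $I$ to $\pi_0(f^{-1}(I))$. The shift enlarges $I$ by $\delta$ at both ends [dSMP].
- For towers of simplicial complexes, the maps are simplicial, and the diagrams need only commute up to contiguity [DMW]. Maps $g,g'$ are *contiguous* if $g(\sigma)\cup g'(\sigma)$ is a simplex for every simplex $\sigma$.

Let $(X,u_X)$ be an ultrametric space with $N$ points and diameter $H$. For $t\ge0$, let $X_t$ be the set of classes of the equivalence relation $u_X\le t$. We associate two objects with $X$.

**The tree $T_X$.** Take $X\times[0,H]$ and identify $(x,s)$ with $(x',s)$ whenever $u_X(x,x')\le s$. The result is a tree with at most $2N$ vertices and path metric
$$d([x,s],[x',s'])=2\max\{u_X(x,x'),s,s'\}-s-s'. \tag{1}$$
With the height function $s$, it is a Reeb graph. After attaching an upward ray at the root, it is the merge tree of the functor $t\mapsto X_t$, where $X_t=\emptyset$ for $t<0$.

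**The multiscale mapper $\mathrm{MM}_X$.** Let $Z$ be the complete graph on $X\cup\{*\}$, with edges of length 1. Define the following open subsets of $Z$.

- $U_+$ is the open $\frac13$-neighbourhood of the complete subgraph on $X$.
- $U_-$ is the open $\frac13$-neighbourhood of $*$.
- For $c\in X_t$, the set $U_c$ is the open $\frac13$-neighbourhood of the complete subgraph on $c$, together with the open edges from $c$ to $*$.

These sets are path connected and cover $Z$. As $t\ge0$ grows, they form a tower of covers. The sets $U_c$ are pairwise disjoint, each meets both $U_+$ and $U_-$, and $U_+\cap U_-=\emptyset$.

The multiscale mapper of the identity map of $Z$ is the tower of nerves of these covers. At scale $t$ it is therefore the complete bipartite graph with sides $\{+,-\}$ and $X_t$. Call this tower $\mathrm{MM}_X$.

**Proposition 5.** *Let $X,Y$ be ultrametric spaces, each with $N\ge3$ points and diameter $H$, whose nonzero distances are at least $L$. Let $\mathfrak d$ be any of the following:*

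*(a) $d_{GH}(X,Y)$;*

*(b) $d_{GH}(T_X,T_Y)$;*

*(c) the interleaving distance of the two merge trees;*

*(d) the interleaving, functional distortion or universal distance of the Reeb graphs $T_X,T_Y$;*

*(e) the interleaving distance of $\mathrm{MM}_X$ and $\mathrm{MM}_Y$.*

*Then $\frac13\min\{\Delta(X,Y),L\}\le\mathfrak d\le\Delta(X,Y)$.*

*Proof.* (a) Every bijection is a correspondence. Conversely, every correspondence of distortion less than $L$ is a bijection.

(b) Suppose a bijection $\pi$ has distortion $\delta$. By (1), the correspondence $\{([x,s],[\pi x,s])\}$ has distortion at most $2\delta$.

Conversely, take a correspondence of distortion $\gamma<2L/3$. The *eccentricity* of a point is its largest distance to any other point, and corresponding points have eccentricities differing by at most $\gamma$. Every point of an ultrametric space of diameter $H$ is at distance $H$ from some other point. So in either tree, a point at height $s$ has eccentricity $2H-s$.

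Thus each leaf $[x,0]$ corresponds to some point $[\pi x,s_x]$ with $s_x\le\gamma$. If $x\ne x'$, these partners are at distance at least $2L-\gamma>\gamma$, so $\pi x\ne\pi x'$. Hence $\pi$ is a bijection. By (1),
$$|2u_Y(\pi x,\pi x')-s_x-s_{x'}-2u_X(x,x')|\le\gamma .$$
Therefore $\Delta\le3\gamma/2$, which gives the lower bound.

(c) A bijection of distortion $\delta$ and its inverse induce maps $X_t\to Y_{t+\delta}$ and $Y_t\to X_{t+\delta}$. These form a $\delta$-interleaving.

Conversely, take a $\delta$-interleaving with $2\delta<L$. For $0\le t\le2\delta$ we have $X_t=X$ and $Y_t=Y$. So $\pi=\varphi_0$ is a bijection with inverse $\psi_\delta=\psi_0$. By naturality,
$$\varphi_t[x]=[\pi x],\qquad\psi_t[y]=[\pi^{-1}y]\qquad(t\ge0). \tag{2}$$
Taking $t=u_X(x,x')$ gives $u_Y(\pi x,\pi x')\le u_X(x,x')+\delta$. The reverse inequality is symmetric. Hence $\Delta\le\delta$.

(d) If $a<H$ and $b>0$, the components of the preimage of an interval $(a,b)$ in $T_X$ are the classes of the relation $u_X<b$. Otherwise the preimage is empty. So a bijection of distortion $\delta$ again induces a $\delta$-interleaving.

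Conversely, take a $\delta$-interleaving with $2\delta<L$. On the interval $(-1,b_0)$, with $0<b_0<L-2\delta$, it gives mutually inverse bijections between $X$ and $Y$, as in (c). Naturality for $(-1,b_0)\subseteq(-1,b)$ shows that their distortion is at most $\delta$.

This proves the claim for the interleaving distance. The three distances coincide on Reeb graphs that are merge trees, bounded or not, by a theorem of Bauer, Bjerkevik and Fluhr [BBF].

(e) For the upper bound, extend the maps of (c) by fixing $+$ and $-$.

For the lower bound we use a rigidity property. *Let $g,g'$ be contiguous maps into a one-dimensional complex. If $g$ maps two edges at a vertex $v$ onto distinct edges, then $g'(v)=g(v)$.* Indeed, contiguity forces $g'(v)$ to lie in both image edges.

Take a $\delta$-interleaving with $2\delta<L$. At scales up to $2\delta$, both towers equal $K_{2,N}$. The map $\psi_\delta\varphi_0$ is contiguous to the identity, so by rigidity it is the identity. Thus $\varphi_0$ is an isomorphism with inverse $\psi_\delta$. Rigidity also gives $\psi_0=\psi_\delta$.

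Since $N\ge3$, the isomorphism $\varphi_0$ preserves $\{+,-\}$ and restricts to a bijection $\pi:X\to Y$. The composite of $\varphi_0$ with any structure map sends the two edges at $x\in X$ onto distinct edges. The same holds for $\psi_0$. So naturality up to contiguity implies (2), and $\Delta\le\delta$ as before. ∎

## 5. Persistence modules: proof of Theorem 2(b)

Fix a finite field $\mathbb F$. A two-parameter persistence module is a functor from $(\mathbb R^2,\le)$ to $\mathbb F$-vector spaces. Interleavings are defined using the shift by $(\delta,\delta)$. Finiteness of $\mathbb F$ matters only for the running time.

### From many filtrations to two parameters

In this section, a *filtration* in a finite-dimensional space $V$ is an increasing family $(F_t)_{t\in\mathbb R}$ of subspaces such that
$$F_t=F_{\lfloor t\rfloor},\qquad F_t=0\ \text{ for }t<-L,\qquad F_t=F_L\ \text{ for }t\ge L.$$
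We do not require $F_L=V$.

Suppose $V$ carries filtrations $F^1,\dots,F^k$ with $\sum_aF^a_L=V$, and $W$ carries filtrations $G^1,\dots,G^k$ with $\sum_aG^a_L=W$. A *$\delta$-isomorphism* is a linear isomorphism $\varphi:V\to W$ such that
$$\varphi(F^a_t)\subseteq G^a_{t+\delta},\qquad\varphi^{-1}(G^a_t)\subseteq F^a_{t+\delta}\qquad\text{for all }a,t.$$
A $\delta$-isomorphism is also a $\lfloor\delta\rfloor$-isomorphism.

Define a module, with inclusions as structure maps, by
$$M_{(y_1,y_2)}=\sum_{a=1}^kF^a_{\min\{y_1-4aL,\ y_2+4aL\}}\subseteq V.$$
Define $M'$ in the same way from the $G^a$.

*For $0\le\delta\le L$, the modules $M$ and $M'$ are $\delta$-interleaved if and only if a $\delta$-isomorphism exists.*

Indeed, a $\delta$-isomorphism and its inverse restrict to an interleaving. Conversely, an interleaving induces mutually inverse maps between the direct limits $V$ and $W$. The interleaving maps are restrictions of these, because all structure maps are inclusions. At the point $(4aL+t,-4aL+t)$ with $t\le2L$, every summand other than the $a$-th vanishes. So there $M$ equals $F^a_t$ and $M'$ equals $G^a_t$. This gives the required inclusions for $t\le L$, and hence for all $t$.

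To present $M$, choose a basis of each $F^a_L$ adapted to $F^a$. A basis vector that enters at $t$ gives a generator at $(4aL+t,-4aL+t)$. So $M$ has $g=\sum_a\dim F^a_L$ generators, all at integer grades.

As a bigraded module over a polynomial ring in two variables, $M$ embeds in a free module. Its module of relations is thus the kernel of a map between free modules. By Hilbert's syzygy theorem this kernel is free, and its rank is at most $g$. A basis for such a kernel is computable in polynomial time [LW]. The same applies to $M'$.

### Construction

For each row $i$, let $V_i$ have the basis
$$e_{i,j,t}\qquad(A_{ij}=1,\ t\in\mathbb Z,\ |t|\le2L),$$
together with one *spare* vector if $b_i=1$. Let $W_i$ be a copy of $V_i$. Put $V=\bigoplus_iV_i$ and $W=\bigoplus_iW_i$.

The *level* of $e_{i,j,t}$ is $\max\{-L,\min\{t,L\}\}$. A spare vector has level $-L$ in $V$ and level $L$ in $W$. We use one filtration for each row and one for each column.

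- **Row $i$.** Let $F^i_s$ be spanned by the basis vectors of $V_i$ of level at most $s$. Define $G^i_s\subseteq W_i$ in the same way.
- **Column $j$.** Put $f_{j,t}=\sum_{i:A_{ij}=1}e_{i,j,t}$. In $V$, and identically in $W$, take
$$Z^j_s=\operatorname{span}\{f_{j,t}:|t|\le s\}\ \text{ for }s<L,\qquad Z^j_s=\bigoplus_{i:A_{ij}=1}V_i\ \text{ for }s\ge L.$$

Here $g\le(\rho+1)\sum_i\dim V_i=O(r\rho^2L)$, as required. Again there are two claims.

### Claim 1: if $Ax=b$ and $w=\|x\|_\infty\le L$, then there is a $w$-isomorphism

Put $\varphi(e_{i,j,t})=e_{i,j,t+x_j}$ whenever both vectors exist. All unmatched basis vectors have level $\pm L$.

At level $-L$ there are $\sum_jA_{ij}x_j^-+b_i$ unmatched vectors in $V_i$ and $\sum_jA_{ij}x_j^+$ in $W_i$. These numbers agree. Hence so do the numbers at level $L$. Complete $\varphi$ by matching the remaining vectors of $V_i$ with those of $W_i$, preserving levels.

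Then $\varphi(V_i)=W_i$, and $\varphi$ changes levels by at most $w$. Moreover $\varphi^{\pm1}(f_{j,t})=f_{j,t\pm x_j}$ for $|t|<L$. So $\varphi$ is a $w$-isomorphism.

### Claim 2: if there is a $\delta$-isomorphism $\varphi$ with $3\delta<L$, then $\operatorname{opt}(A,b)\le\delta$

We may assume that $\delta$ is an integer. The row filtrations at level $L$ show that $\varphi(V_i)=W_i$.

For $|t|\le2\delta$ we have $\varphi(f_{j,t})\in Z^j_{3\delta}$. So we can write
$$\varphi(f_{j,t})=\sum_{|t'|\le3\delta}c^j_{t',t}f_{j,t'}.$$
Projecting to $W_i$ gives
$$\varphi(e_{i,j,t})=\sum_{|t'|\le3\delta}c^j_{t',t}e_{i,j,t'}\qquad(A_{ij}=1,\ |t|\le2\delta). \tag{3}$$
The coefficients in (3) do not depend on $i$.

Let $\Gamma_j$ be the matrix $(c^j_{t',t})$ with rows $-\delta<t'\le3\delta$ and columns $-2\delta<t\le0$. Define the flux
$$x_j=\operatorname{rank}\Gamma_j-\delta .$$
Since $\Gamma_j$ has $2\delta$ columns, $|x_j|\le\delta$.

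Fix $i$. By the definition of a $\delta$-isomorphism,
$$\varphi(F^i_{-2\delta})\subseteq G^i_{-\delta}\subseteq\varphi(F^i_0).$$
We compute the dimension of $\varphi(F^i_0)/G^i_{-\delta}$ in two ways.

First, this quotient is spanned by the images of the vectors $\varphi(e_{i,j,t})$ with $-2\delta<t\le0$. Modulo $G^i_{-\delta}$, the vectors $e_{i,j,t'}$ vanish for $t'\le-\delta$ and are independent for $t'>-\delta$. By (3), the dimension is $\sum_jA_{ij}\operatorname{rank}\Gamma_j$.

Second, counting basis vectors gives
$$\dim F^i_0-\dim G^i_{-\delta}=b_i+\delta\sum_jA_{ij}.$$

Comparing the two values gives $\sum_jA_{ij}x_j=b_i$. The two claims prove Theorem 2(b). ∎

## 6. Proof of Theorem 1, and an upper bound

*Proof of Theorem 1.* Apply Proposition 4 with a small $\eta>0$. Then apply Theorem 2 with $L=\lfloor R^{1/2-\eta}\rfloor$. For large $R$ we have $R^\eta<L/3$.

By Theorem 2 and Proposition 5, each distance in Theorem 1 is at most $R^\eta$ if $\Phi$ is satisfiable, and at least $L/3$ otherwise. For large $R$, the ratio of these two values exceeds $R^{1/2-3\eta}$.

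All the objects have size $n\le R^{3/2+3\eta}$. Since
$$\frac{1/2-3\eta}{3/2+3\eta}\longrightarrow\frac13\qquad\text{as }\eta\to0,$$
the ratio exceeds $n^{1/3-\varepsilon}$ once $\eta$ is small enough.

Finally, $T_X$ and $T_Y$ have integer edge lengths. Subdividing them into unit edges gives $n=O(NH)\le R^{2+\eta}$ vertices. This yields the exponent $1/4-\varepsilon$. ∎

For modules, a standard rounding argument shows that some polynomial ratio is achievable.

**Proposition 6.** *Over a fixed finite field, $d_I(M,M')$ can be approximated within a factor $4n$ in polynomial time. Here $n$ is the total number of generators and relations of the two-parameter modules $M$ and $M'$.*

*Proof.* Let $\delta\ge0$. On each axis, list the coordinates of all grades in the two presentations, and split the list into blocks at gaps greater than $2\delta$. Round each coordinate up to the maximum of its block. This moves each module by at most $2n\delta$ in $d_I$. The rounded modules are determined by the restrictions of $M$ and $M'$ to the grid $P_\delta$ of block maxima.

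For $p\in P_\delta$, the structure maps from $p$ to $p+(\delta,\delta)$ and to $p+(2\delta,2\delta)$ are isomorphisms. So a $\delta$-interleaving makes the two restrictions isomorphic.

The grid changes only when $2\delta$ equals one of the gaps, and isomorphism of modules is decidable in polynomial time [BL]. We can therefore find the least $\delta^*$ for which the restrictions are isomorphic, taking $\delta^*=\infty$ if there is none. Then $\delta^*\le d_I(M,M')\le4n\delta^*$. ∎

We do not determine the optimal exponents. Unless P = NP, the exponent lies in $[1/3,1]$ for metric trees, merge trees and two-parameter modules, and in $[1/4,1/2]$ for trees with unit edges.

## Appendix. Proof of Theorem 3

The first polynomial-factor hardness for this problem appeared in a 2026 report by OpenAI, and Song obtained the exponent $1-\eta$. We follow Song's method as explained by Gao [Gao], using tables for clauses in place of quadratic equations. We claim no novelty here. We use the convention $0^0=1$.

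**Lemma 7.** *Let $E$ be a field of characteristic 2, and let $J\ge2\kappa$. Suppose $s_0,\dots,s_{2J-2}\in E$ satisfy $s_{2k}=s_k^2$ for $k<J$. Suppose also that the matrix $(s_{u+v})_{0\le u<J,\ 0\le v<\kappa}$ has rank less than $\kappa$. Then there is a set $S\subset\bar E$ with $|S|<\kappa$ such that $s_k=\sum_{\beta\in S}\beta^k$ for all $k<J$.*

*Proof.* A dependence among the columns gives a monic polynomial $g=\sum_vg_vY^v$ of degree less than $\kappa$ with $\sum_vg_vs_{u+v}=0$ for $u<J$. So $(s_k)_{k<J}$ extends to an infinite sequence $(\tilde s_k)$ satisfying this recurrence.

Since $g^2=\sum_vg_v^2Y^{2v}$, both $(\tilde s_{2k})$ and $(\tilde s_k^2)$ satisfy the recurrence with coefficients $g_v^2$. They agree for $k<\kappa$, and hence for all $k$.

Define a linear functional $\Lambda$ on $\bar E[Y]$ by $\Lambda(Y^k)=\tilde s_k$. It vanishes on the ideal $(g)$ and satisfies $\Lambda(f^2)=\Lambda(f)^2$. If $f$ vanishes at all roots of $g$, then $f^{2^l}\in(g)$ for some $l$, so $\Lambda(f)=0$.

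Hence $\Lambda(f)=\sum_\beta c_\beta f(\beta)$, where $\beta$ runs over the distinct roots of $g$. Taking $f$ equal to 1 at one root and 0 at the others gives $c_\beta=c_\beta^2$. Let $S=\{\beta:c_\beta=1\}$. ∎

**Parameters.** Fix a large constant integer $\ell$. Let $\nu$ be the least power of two that is at least $\max\{16,4\ell,|\Phi|\}$. Then $\Phi$ has at most $\nu$ clauses, and we may take its variables to be $x_1,\dots,x_\nu$. Put
$$B=\nu^\ell,\qquad q=B\nu^2,\qquad J=B^\ell,\qquad\kappa=J/\nu^2.$$
Let $K=\mathbb F_q$, and let $E=K(\zeta)$ be an extension of degree $\nu$. These fields can be constructed in deterministic polynomial time [Sho].

For $e=(e_0,\dots,e_{\ell-1})\in\{0,\dots,2B-2\}^\ell$, put $\operatorname{ind}(e)=\sum_he_hB^h$. For $\lambda\in K^\ell$, put $\lambda^e=\prod_h\lambda_h^{e_h}$.

**The system.** The unknowns are the entries of tables $T^\omega:K\times K^\ell\to\mathbb F_2$. The index $\omega$ is either the symbol $*$ or a triple $(C,a,i)$. Here $C$ is a clause, $a$ is an assignment to its variables that satisfies it, and $0\le i\le\nu$. There are at most $\nu^3$ tables. So the number $m$ of unknowns satisfies
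$$\nu^{\ell^2}\le m\le\nu^3q^{\ell+1}=\nu^{\ell^2+3\ell+5}.$$

Let $F^\omega_e$ be the polynomial over $K$ of degree less than $q$ such that
$$F^\omega_e(\sigma)=\sum_\lambda T^\omega(\sigma,\lambda)\lambda^e\qquad\text{for all }\sigma\in K.$$
Impose the following conditions. In (iii)–(v), $k$ ranges over $0\le k<J$.

(i) $\deg F_e^\omega\le q/2$.

(ii) $F_e^\omega(\zeta)$ depends only on $\omega$ and $\operatorname{ind}(e)$. Denote it by $s^\omega_{\operatorname{ind}(e)}$.

(iii) $s^\omega_{2k}=(s^\omega_k)^2$.

(iv) $s^*_0=1$, and $s^*_k=\sum_as_k^{C,a,0}$ for every clause $C$.

(v) $s_k^{C,a,i}=a_is_k^{C,a,0}$ whenever $x_i$ occurs in $C$, and $s_{k+1}^{C,a,0}=\sum_{i=1}^\nu\zeta^{i-1}s_k^{C,a,i}$.

Interpolation, evaluation and squaring are $\mathbb F_2$-linear. So these conditions form a linear system $Qz=s$ over $\mathbb F_2$, computable in polynomial time.

**Satisfiable case.** Let $x$ satisfy $\Phi$. Put $x_0=1$ and $\xi=\sum_{i\ge1}x_i\zeta^{i-1}$. For $0\le h<\ell$, let $P_h$ be the polynomial over $K$ of degree less than $\nu$ with $P_h(\zeta)=\xi^{B^h}$.

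Put $c_*=1$. Put $c_{C,a,i}=x_i$ if $x$ extends $a$, and $c_{C,a,i}=0$ otherwise. Let $T^\omega(\sigma,\lambda)$ equal $c_\omega$ when $\lambda=(P_h(\sigma))_h$, and 0 otherwise.

Then $F^\omega_e=c_\omega\prod_hP_h^{e_h}$, which has degree at most $2\ell B\nu\le q/2$. Also $s_k^\omega=c_\omega\xi^k$. So (i)–(v) hold. The weight of this solution is at most $\nu^3q=\nu^{\ell+5}$.

**Unsatisfiable case.** We show that a solution of weight less than $\kappa q/2$ yields a satisfying assignment.

Fix $\omega$. Write $\hat u$ for the vector of base-$B$ digits of $u<J$, and consider the polynomial matrix
$$\big(F^\omega_{\hat u+\hat v}\big)_{0\le u<J,\ 0\le v<\kappa}.$$
Its value at $\sigma\in K$ is a sum of $w_\sigma$ matrices of rank at most one, where $w_\sigma$ is the weight of $T^\omega(\sigma,\cdot)$.

Take any $\kappa\times\kappa$ submatrix. Constant column operations make at least $\kappa-w_\sigma$ of its columns vanish at $\sigma$. So its determinant vanishes at $\sigma$ to order at least $\kappa-w_\sigma$. These orders sum to more than $\kappa q/2$, while the determinant has degree at most $\kappa q/2$ by (i). Hence every such determinant is zero.

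Evaluating at $\zeta$ shows that $(s^\omega_{u+v})$ has rank less than $\kappa$. By Lemma 7, there is a set $S^\omega$ with $|S^\omega|<\kappa$ such that $s_k^\omega=\sum_{\beta\in S^\omega}\beta^k$ for $k<J$. Let $\chi^\omega$ be its indicator function.

Each relation between sequences in (iv) and (v) involves at most $(\nu+1)\kappa\le J-1$ distinct elements $\beta$. Use these relations for $k<J-1$. By the invertibility of Vandermonde matrices, for every $\beta\in\bar E$,
$$\chi^*(\beta)=\sum_a\chi^{C,a,0}(\beta),\qquad\beta\,\chi^{C,a,0}(\beta)=\sum_{i=1}^\nu\zeta^{i-1}\chi^{C,a,i}(\beta),$$
and $\chi^{C,a,i}(\beta)=a_i\chi^{C,a,0}(\beta)$ whenever $x_i$ occurs in $C$.

Since $s_0^*=1$, we can choose $\beta\in S^*$. For each clause $C$, the first identity gives an $a$ with $\beta\in S^{C,a,0}$. The other two identities then show that $\beta=\sum_ix_i\zeta^{i-1}$ for some $x\in\{0,1\}^\nu$ extending $a$. The elements $1,\zeta,\dots,\zeta^{\nu-1}$ are linearly independent, so $x$ is determined by $\beta$ and does not depend on $C$. Thus $x$ satisfies $\Phi$.

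So if $\Phi$ is unsatisfiable, every solution has weight at least $\kappa q/2\ge\nu^{\ell^2}$. For $\ell$ large in terms of $\eta$, we have $\nu^{\ell+5}\le m^\eta$ and $\nu^{\ell^2}\ge m^{1-\eta}$. ∎

## References

[ABSS] S. Arora, L. Babai, J. Stern, Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. *J. Comput. Syst. Sci.* 54 (1997).

[AFNSW] P. K. Agarwal, K. Fox, A. Nath, A. Sidiropoulos, Y. Wang. Computing the Gromov–Hausdorff distance for metric trees. *ACM Trans. Algorithms* 14 (2018).

[BB] H. B. Bjerkevik, M. B. Botnan. Computational complexity of the interleaving distance. *SoCG* 2018.

[BBF] U. Bauer, H. B. Bjerkevik, B. Fluhr. Tight quasi-universality of Reeb graph distances. arXiv:2112.00720.

[BBK] H. B. Bjerkevik, M. B. Botnan, M. Kerber. Computing the interleaving distance is NP-hard. *Found. Comput. Math.* 20 (2020).

[BGM] Z. Brady, L. Guth, F. Manin. A hardness of approximation result in metric geometry. *Selecta Math.* 26 (2020).

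[BGP] J. Breitung, T. Gervens, J. Pörzgen. Graph distortion distances, Gromov–Hausdorff and the hardness of Gromov–Wasserstein. arXiv:2610.16926.

[BL] P. A. Brooksbank, E. M. Luks. Testing isomorphism of modules. *J. Algebra* 320 (2008).

[Din] I. Dinur. Approximating SVP$_\infty$ to within almost-polynomial factors is NP-hard. *Theoret. Comput. Sci.* 285 (2002).

[DMW] T. K. Dey, F. Mémoli, Y. Wang. Multiscale Mapper: topological summarization via codomain covers. *SODA* 2016; arXiv:1504.03763.

[dSMP] V. de Silva, E. Munch, A. Patel. Categorified Reeb graphs. *Discrete Comput. Geom.* 55 (2016).

[Gao] S. Gao. Mathematics and efficiency of Song's CVP hardness reduction. arXiv:2610.39211.

[GNVW] D. Gross, V. Nesme, H. Vogts, R. F. Werner. Index theory of one dimensional quantum walks and cellular automata. *Comm. Math. Phys.* 310 (2012).

[Les] M. Lesnick. The theory of the interleaving distance on multidimensional persistence modules. *Found. Comput. Math.* 15 (2015).

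[LW] M. Lesnick, M. Wright. Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology. *SIAM J. Appl. Algebra Geom.* 6 (2022).

[Maj] S. Majhi. A constant-factor approximation of the Gromov–Hausdorff distance in the plane. arXiv:2606.17051.

[MBW] D. Morozov, K. Beketayev, G. Weber. Interleaving distance between merge trees. *TopoInVis* 2013.

[MSW] F. Mémoli, Z. Smith, Z. Wan. The Gromov–Hausdorff distance between ultrametric spaces: its structure and computation. arXiv:2110.03136.

[Sch] F. Schmiedl. Computational aspects of the Gromov–Hausdorff distance and its application in non-rigid shape matching. *Discrete Comput. Geom.* 57 (2017).

[Sho] V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.* 54 (1990).

[Song] Z. Song. Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$. IACR ePrint 2026/1655.
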